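\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\s{{\mathfrak s}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\uu{{\mathfrak u}}
\def\fsl{{\mathfrak{sl}}}
\def\pii{\pi\sqrt{-1}\,}
\let\der\partial
\let\eps\varepsilon
\let\on\operatorname
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title[Parameter derivatives and algebraic independence]
{Hypergeometric $E$-functions, parameter derivatives, and algebraic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the derivatives of all orders of the series ${}_pF_{q-1}$, $p<q$, with
respect to its parameters, at rational parameters for which the differential
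Galois group is classical. We find the transcendence degree of their values at
every nonzero algebraic point. Outside the self-dual and maximally unipotent
cases the values are algebraically independent. If in addition the parameters
are distinct, the derivatives of order at least two remain independent over the
field generated by all hypergeometric $E$-functions.

This extends to equations of any order the theorems of K.\,Mahler and
K.\,V\"a\"an\"anen on Bessel functions.
\end{abstract}

\keywords{$E$-function, hypergeometric equation, differential Galois group,
algebraic independence, exponential period}
\subjclass[2020]{11J91, 12H05, 33C20, 34M15}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The confluent hypergeometric series of order $q$ is the entire function
\begin{equation}
\label{F}
F(a;b;z)\,=\,\sum_{k=0}^\infty\,
\frac{(a_1)_k\dots(a_p)_k}{(b_1)_k\dots(b_{q-1})_k}\,\frac{z^k}{k!}\,,
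\qquad 0\le p<q,
\end{equation}
where $(c)_k=c(c+1)\dots(c+k-1)$. For rational parameters,
$F(a;b;t^{q-p})$ is an $E$-function of $t$. Two problems on these functions go
back to C.\,L.\,Siegel \cite{Si}.

The first is to find the algebraic relations among their values at algebraic
points. The Siegel--Shidlovskii theorem \cite{Sh} reduces it to the computation
of a differential Galois group, and for irreducible equations it was treated in
\cite{BBH,Ka,Sa}. The second is to decide whether every $E$-function is a
polynomial in hypergeometric ones. J.\,Fres\'an and P.\,Jossen \cite{FJ} answered
it in the negative, using an irreducible equation of order three.

The derivatives of $F$ with respect to the {\it parameters} give $E$-functions as
well. Their Taylor coefficients contain harmonic sums, and both problems arise
for them again. K.\,Mahler \cite{Ma} studied the first problem for the
derivatives of the Bessel function with respect to its index, and
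K.\,V\"a\"an\"anen \cite{Va} continued that work for derivatives of higher order.
We know of no result on derivatives of all orders for an irreducible equation of
order $q\ge3$. As for the second problem, the first derivative of the Bessel
function with respect to its index can be expressed through hypergeometric
series, whereas the known formulas for higher derivatives involve multiple
series, see \cite{Br,GS}.

Here we treat the parameter derivatives of all orders, for all $p<q$.

We find the transcendence degree of their values at a nonzero algebraic point,
see Theorem \ref{thm main}. If the Galois group of the equation for $F$ contains
$SL_q$ and not all $b_j$ are integers, then there are no relations besides the
differential equation and the symmetry in the parameters.

If the Galois group contains $SL_q$ and the parameters are distinct modulo $\Z$,
we show that the derivatives of order at least two are algebraically independent
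over the field generated by {\it all} hypergeometric $E$-functions, and similarly
for the values, see Theorem \ref{thm Sieg}. In particular, the second derivative
of the Bessel series with respect to its index has no hypergeometric closed form.

We also obtain a statement on exponential periods which are not given as values
of $E$-functions. For odd $n$, asymptotically all logarithmic moments of the
integral mirror to the projective space $P^{n-1}$ are algebraically independent,
see Theorem \ref{thm per}.

The proofs regard the hypergeometric equation as an equation over a
finite-dimensional algebra of parameters. For $p=0$ this is the equivariant
quantum differential equation of a projective space. V.\,Tarasov and
A.\,Varchenko \cite{TV} identified its solutions with equivariant K-theory
classes, the monodromy being multiplication by the tautological class. We use
the same description for all $p$. It shows that the monodromy determines the
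parameters even where they collide. The passage from a group over $\C$ to a group
over a local algebra follows a pattern familiar from the work of P.\,Cassidy
\cite{Ca} and R.\,Pink \cite{Pi}.

Parameterized Galois theory \cite{CS} describes the relations for indeterminate
parameters. That does not suffice for arithmetic purposes, since new relations
can appear at a rational point. They do appear at the self-dual points.

Our results do not cover reducible equations, Kummer induced equations, or the
few equations of orders $4,7,8,9$ with an exceptional Galois group, see Section
\ref{sec types}.

Section \ref{sec eq} introduces the equation over an algebra of parameters and
describes its solutions. Section \ref{sec gal} computes the Lie algebra of its
Galois group. Section \ref{sec hyp} establishes a property shared by the Galois
groups of all hypergeometric $E$-functions. The theorems on algebraic
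independence are stated and proved in Section \ref{sec ind}, and applied to
periods in Section \ref{sec per}.

\section{Hypergeometric equation}
\label{sec eq}

\subsection{Parameters}

Fix integers $0\le p<q$ with $q\ge2$. Put $r=q-p$ and $\theta=z\,d/dz$. Fix
rational numbers $a_1,\dots,a_p$, $b_1,\dots,b_{q-1}$ and put $b_q=1$. We always
assume that
\begin{enumerate}
\item[(A)] $a_i-b_j\notin\Z$ for all $i\le p$, $j\le q$;
\item[(B)] if $a_i-a_j\in\Z$, then $a_i=a_j$, and if $b_i-b_j\in\Z$, then
$b_i=b_j$.
\end{enumerate}
Condition (A) says that the equation for $F$ is irreducible
\cite[Section 3.2]{Ka}. Condition (B) is a normalization, cf.\ Lemma
\ref{lem shift}. Let $\mu$ be the number of indices $j\le q$ with $b_j=1$.

\subsection{Algebras of parameters}

Take variables $u=(u_1,\dots,u_p)$ and $v=(v_1,\dots,v_q)$ subject to the
relation $v_1+\dots+v_q=0$. Let $S$ be the group of those permutations of $u$ and
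of $v$ which preserve $(a_1,\dots,a_p)$ and $(b_1,\dots,b_q)$. For $m\ge0$ set
\[
A_m\,=\,\C[u,v]^S\big/\langle\text{terms of degree}>m\rangle .
\]
This algebra is defined over $\Q$. The letter $A$ stands for $A_m$ or a nonzero
quotient of it, and $\m$ for the maximal ideal of $A$.

Consider the polynomials
\[
P(x)=\prod_{i=1}^p(x+a_i-u_i),\qquad Q(x)=\prod_{j=1}^q(x+b_j-1-v_j)
\]
in $A[x]$, and their reductions $\bar P,\bar Q$ modulo $\m$. Collecting the
factors with equal reductions, we write $P=\prod_\alpha P_\alpha$ and
$Q=\prod_\beta Q_\beta$, where $\alpha$ and $\beta$ run over the distinct roots
of $\bar P$ and $\bar Q$. The coefficients of the polynomials $P_\alpha$,
$Q_\beta$ generate $A$. The factor $Q_0$ has degree $\mu$.

The {\it hypergeometric equation over} $A$ is
\begin{equation}
\label{eq}
Q(\theta)\,y\,=\,z\,P(\theta)\,y,
\end{equation}
where $y$ takes values in $A$. Its solutions near a point $z\ne0$ form a free
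$A$-module $V_A$ of rank $q$. Let $M_A$ be the corresponding differential module
over $\C(z)$, with its action of $A$. Put $M=M_\C$.

\subsection{Solutions at $z=0$}
\label{sec sol}

Let $H=A[x]/(Q)=\bigoplus_\beta H_\beta$, where $H_\beta=A[x]/(Q_\beta)$. In
$H_\beta$ the element $x-\beta$ is nilpotent, so that
$z^x=z^\beta\exp((x-\beta)\log z)$ is defined. By (B), the elements $Q(x+l)$,
$l\ge1$, are invertible in $H$. Set
\[
\Phi(z)\,=\,\sum_{k=0}^\infty z^k\prod_{l=1}^k\frac{P(x+l-1)}{Q(x+l)}\,.
\]
Comparing coefficients we see that $z^x\Phi$ satisfies \eqref{eq}. Hence every
$\ell\in H^*=\on{Hom}_A(H,A)$ gives a solution $\ell(z^x\Phi)$. Its leading part
$\ell(z^x)$ determines $\ell$. Therefore $V_A\cong H^*$, and the monodromy at
$z=0$ is the transpose of multiplication by $e^{2\pii x}$. For $p=0$ compare
\cite[Section 4]{TV}.

Let $\Phi_0$ be the image of $\Phi$ in $H_0$, and write
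\begin{equation}
\label{yi}
z^x\Phi_0\,=\,y_1+y_2\,x+\dots+y_\mu\,x^{\mu-1}.
\end{equation}
The solutions $y_1,\dots,y_\mu$ are part of an $A$-basis of $V_A$.

\subsection{Solutions at $z=\infty$}
\label{sec inf}

The Newton polygon shows that $M$ has $p$ independent formal solutions at
infinity without an exponential factor. It has $r$ more, with the factors
$\exp(r\zeta z^{1/r})$, $\zeta^r=1$.

Let $\mathcal O=\C((z^{-1/d}))[\log z]$, where $d$ is a common denominator of the
parameters. Filtering $A$ by ideals with one-dimensional quotients, we see that
the solutions of \eqref{eq} in $A\otimes\mathcal O$ form a space of dimension at
most $p\dim A$. The series
\[
\sum_{k=0}^\infty z^{x-k}\prod_{l=1}^k\frac{Q(x-l+1)}{P(x-l)}
\]
with coefficients in $A[x]/(P)$ satisfies \eqref{eq}. Thus that space is the
$A$-dual of $A[x]/(P)$, and the formal monodromy acts on it as the transpose of
multiplication by $e^{2\pii x}$.

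\begin{lem}
\label{lem rig}
If there is an $A$-linear isomorphism $M_A\cong A\otimes M$ of differential
modules, then $A=\C$.
\end{lem}

\begin{proof}
Let $\mu_\beta=\deg Q_\beta$. The monodromy of $M$ at zero is annihilated by
$\prod_\beta(T-e^{2\pii\beta})^{\mu_\beta}$. By assumption, so is the element
$e^{2\pii x}$ of $H$. In $H_\beta$ the factors of this product which correspond
to the other roots are units, by (B). The remaining factor is a unit times
$(x-\beta)^{\mu_\beta}$. Hence $Q_\beta$ divides $(x-\beta)^{\mu_\beta}$, and the
two monic polynomials are equal. The formal monodromy at infinity shows in the
same way that $P_\alpha$ is a power of $x-\alpha$. So all generators of $A$ are
scalars.
\end{proof}

\subsection{Shifts of parameters}

\begin{lem}
\label{lem shift}
Replacing a factor $P_\alpha(x)$ or $Q_\beta(x)$ by its translate by an integer
does not change $M_A$, up to an $A$-linear isomorphism.
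\end{lem}

\begin{proof}
Let $y$ satisfy \eqref{eq}. Since $\theta z=z(\theta+1)$, the function
$Q_\beta(\theta)y$ satisfies the equation in which $Q_\beta(x)$ is replaced by
$Q_\beta(x-1)$. Likewise $P_\alpha(\theta)y$ satisfies the equation in which
$P_\alpha(x)$ is replaced by $P_\alpha(x+1)$.

Modulo $\m$, each of these maps is given by a nonzero operator of order less than
$q$. If $Q_\beta=Q$, that operator is $z\bar P(\theta)$. So modulo $\m$ we have a
nonzero map between modules which are irreducible by (A). It is an isomorphism,
and Nakayama's lemma applies.
\end{proof}

\subsection{Parameter derivatives}
\label{sec der}

For $I\in\Z_{\ge0}^{p+q-1}$, let $\der^IF(z)$ be the corresponding partial
derivative of \eqref{F} with respect to $a_1,\dots,a_p,b_1,\dots,b_{q-1}$, taken
at the fixed rational point. Call two multi-indices {\it equivalent} if they
differ by a permutation of equal $a_i$ and of equal $b_j$. Equivalent
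multi-indices give the same function.

The substitution $x=v_q$ identifies $\C[u,v]^S[x]/(Q_0)$ with the algebra of
invariants of the stabilizer of $v_q$ in $S$. It turns $\Phi_0$ into the Taylor
expansion of the series \eqref{F} with the parameters
\[
a_i+(v_q-u_i),\qquad b_j+(v_q-v_j).
\]
The increments here are linear coordinates on the space of $(u,v)$.

Let $A=A_m$. By the {\it components} of an element of $A$ or $H_0$ we mean its
coordinates in a basis defined over $\Q$. The components of $\Phi_0$ are thus
rational linear combinations of the functions $\der^IF$ with $|I|<m+\mu$. The
basis can be chosen so that they include one function $\der^IF$ for each class of
multi-indices with $|I|\le m$. If $\mu=1$, there are no other components.

\begin{lem}
\label{lem E}
Let $\xi\ne0$ be algebraic and $z=\xi t^r$. The components of $\theta^j\Phi_0$,
$0\le j<q$, are $E$-functions of $t$. They satisfy a first order linear system
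with coefficients in $\overline\Q[t,t^{-1}]$.
\end{lem}

\begin{proof}
The function $F(\xi t^r)$ is an $E$-function \cite{Si}. The coefficient of $z^k$
in $\der^IF$ is the coefficient in $F$ multiplied by an integer polynomial of
degree $|I|$ in the numbers $1/(a_i+l)$, $1/(b_j+l)$, $0\le l<k$. These
multipliers grow at most polynomially in $k$. The first $k$ of them have a common
denominator of at most exponential size. This gives the first statement. The
second follows from the equation $Q(\theta+x)\Phi_0=zP(\theta+x)\Phi_0$.
\end{proof}

\section{Galois group}
\label{sec gal}

\subsection{The group $G_A$}

We refer to \cite{PS} for differential Galois theory. Let $G_A$ be the Galois
group of $M_A$ over $\C(z)$, and $\g_A$ its Lie algebra. The group acts on $V_A$
by $A$-linear maps. For a quotient $A'$ of $A$, the group $G_{A'}$ is the image
of $G_A$.

Let $\kappa\in\Q$ be the sum of the roots of $\bar Q$, counted with
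multiplicities. Since $\sum v_j=0$, the Wronskian of an $A$-basis of $V_A$, taken
with respect to $\theta$, is a unit of $A$ times $z^\kappa$ if $r\ge2$. It is a
unit times $z^\kappa e^z$ if $r=1$. Therefore
\begin{equation}
\label{det}
\det g\in\C^\times\subset A^\times,\qquad g\in G_A,
\end{equation}
and the group $\det G_A$ is finite exactly when $r\ge2$.

\subsection{Classical types}
\label{sec types}

Let $\s=[\g_\C,\g_\C]\subset\fsl_q$. The equation is {\it Kummer induced} if, for
some integer $d\ge2$, the multisets $\{a_i\}$ and $\{b_j\}$ in $\Q/\Z$ are both
invariant under translation by $1/d$.

\begin{thm}[{\cite[Theorem 3.6]{Ka}}]
\label{thm Katz}
Let $M$ be irreducible and not Kummer induced. Then $\s$ is semisimple and acts
irreducibly. If $r$ is odd, then $\s=\fsl_q$. If $r$ is even, then $\s$ is one of
$\fsl_q$, $\mathfrak{sp}_q$, $\mathfrak{so}_q$, with possible exceptions only for
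$r=6$ and $q=7,8,9$.
\end{thm}

\begin{defn}
The parameters are of {\rm linear type} if $\s=\fsl_q$, of {\rm symplectic type}
if $\s=\mathfrak{sp}_q$ with $q\ge4$, and of {\rm orthogonal type} if
$\s=\mathfrak{so}_q$ with $q\ge3$, $q\ne4$. In all three cases they are
{\rm classical}.
\end{defn}

In the last two types let $J$ be the matrix of the $\s$-invariant form, so that
$J^T=\eps J$ with $\eps=\pm1$. We have $\fsl_q=\s\oplus\p$, where $\p$ consists
of the traceless matrices with $X^TJ=JX$. The $\s$-modules $\s$ and $\p$ are
irreducible and not isomorphic, and
\begin{equation}
\label{br}
[\s,\s]=\s,\qquad[\s,\p]=\p,\qquad[\p,\p]=\s.
\end{equation}

\subsection{Duality}

\begin{lem}
\label{lem dual}
Let the parameters be of symplectic or orthogonal type, and $A=A_m$. Then $r$ is
even. There are an involution $\sigma$ of $A$ and a perfect $\g_A$-invariant
pairing $V_A\times V_A\to A$, which is $\sigma$-semilinear in the first argument
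and linear in the second.
\end{lem}

\begin{proof}
The group $G_\C$ normalizes $\s$, so it preserves the form $J$ up to a scalar.
Hence $M^\vee\cong M\otimes L$ for a submodule $L\subset M^\vee\otimes M^\vee$ of
rank one.

Let $e^f$, $f\in z\C[z]$, be the exponential factor of $L$ at infinity. Let $E$
be the multiset consisting of $p$ zeros and of the functions $r\zeta z^{1/r}$,
$\zeta^r=1$. Then $-E=E+f$. If $r\ge2$, summing the elements gives $f=0$. If
$r=1$, then zero is the only multiple element of $E$, and again $f=0$. So $-E=E$
and $r$ is even.

The module $L$ is now regular at $0$ and $\infty$. It has a rational exponent at
$0$ and trivial local structure at all other points. Thus it is the module with
the solution $z^c$, for some $c\in\Q$. Comparing monodromies, we find an
involution $\beta\mapsto\beta'$ of the roots of $\bar Q$ such that
$\beta'\equiv-\beta-c \pmod \Z$ and $\mu_{\beta'}=\mu_\beta$. There is a similar
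involution of the roots of $\bar P$. Define $\sigma$ by
\[
(\sigma Q_{\beta'})(\beta'+x)=(-1)^{\mu_\beta}Q_\beta(\beta-x)
\]
and by the same formula for $P$. This map is induced by the change of sign of
$u,v$ together with a permutation, so it is an involution of $A_m$.

The $A$-dual of $M_A$ is given by the adjoint operator
$Q(-\theta)-zP(-\theta-1)$. As $r$ is even, this is an equation of the form
\eqref{eq} with the monic polynomials $(-1)^qQ(-x)$ and $(-1)^pP(-x-1)$.
Multiplying its solutions by $z^{-c}$ translates all roots by $-c$. The resulting
factors are integer translates of the factors of $\sigma Q$ and $\sigma P$. By
Lemma \ref{lem shift} we get $M_A^\vee\otimes L^\vee\cong\sigma^*M_A$. Since the
Galois group of $L$ is finite, this gives the required pairing.
\end{proof}

Write $A^\pm$ for the eigenspaces of $\sigma$ with the eigenvalues $\pm1$.

\subsection{The Lie algebra $\g_A$}

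\begin{thm}
\label{thm Lie}
Let the parameters be classical and $A=A_m$. In the linear type,
\[
\g_A=\fsl_q(A)\quad\text{if \ }r\ge2,\qquad
\g_A=\C\oplus\fsl_q(A)\quad\text{if \ }r=1.
\]
In the symplectic and orthogonal types, in a suitable $A$-basis of $V_A$,
\[
\g_A\,=\,(\s\otimes A^+)\oplus(\p\otimes A^-).
\]
\end{thm}

\begin{proof}
By \eqref{det} we have $\g_A\subset\C\oplus\fsl_q(A)$. Let $\g'$ be the
projection of $\g_A$ to $\fsl_q(A)$. It maps onto $\s$ with a nilpotent kernel,
so by Levi's theorem it contains a copy of $\s$. Choose a complement to $\m V_A$
in $V_A$ which is stable under that copy. A basis of the complement is an
$A$-basis of $V_A$, and in it the copy is $\s\otimes1$.

Now $\g'$ is an $\s$-submodule of $\fsl_q\otimes A$. In the linear type it
follows that $\g'=\fsl_q\otimes B$ for a subspace $B\subset A$ containing $1$.
In the other types
\[
\g'=(\s\otimes B^+)\oplus(\p\otimes B^-),\qquad 1\in B^+,\quad B^-\subset\m,
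\]
and we put $B=B^++B^-$. In both cases $B$ is a subalgebra of $A$, because $\g'$
is closed under brackets; see \eqref{br}.

We claim that $B=A$. Otherwise $B\cap\m$ does not span $\m/\m^2$. Then there is a
surjection $A\to D=\C[\eta]/(\eta^2)$ which kills $B\cap\m$. The image of $\g'$
in $\fsl_q(D)$ is $\s\otimes1$, and $G_D$ normalizes it. Write $g\in G_D$ as
$(1+\eta X)g_0$ with complex matrices $X$ and $g_0$. Since $g_0\in G_\C$
normalizes $\s$, so does $1+\eta X$. This means that $[X,\s]=0$. By Schur's lemma
$X$ is a scalar, and by \eqref{det} it is zero. Thus $G_D\subset GL_q(\C)$, and
$M_D\cong D\otimes M$. This contradicts Lemma \ref{lem rig}.

In the linear type we get $\g'=\fsl_q(A)$. This Lie algebra is perfect, so it
equals $[\g_A,\g_A]$. The scalars lie in $\g_A$ exactly when $\det G_A$ is
infinite, that is, when $r=1$.

In the other types $r\ge2$, so $\g_A=\g'$. The pairing of Lemma \ref{lem dual} is
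$\s$-invariant, so its matrix is $J$ times a unit of $A$. Hence
$\sigma(X)^TJ+JX=0$ for all $X\in\g_A$. This says that $B^\pm\subset A^\pm$.
Since $B^++B^-=A$, both inclusions are equalities.
\end{proof}

\subsection{Orbits}

\begin{lem}
\label{lem orb}
Let $A=A_m$, and let $y_1,\dots,y_\mu$ be part of an $A$-basis of $V_A$. The
dimension of the subspace $\g_A\cdot(y_1,\dots,y_\mu)\subset V_A^{\,\mu}$ equals
\begin{enumerate}
\item[(i)] $q\mu\dim A$, in the linear type with $\mu<q$;
\item[(ii)] $\dim\g_A$, if $\mu=q$;
\item[(iii)] $q\dim A-\dim A^\eps$, in the other two types with $\mu=1$.
\end{enumerate}
\end{lem}

\begin{proof}
In a traceless matrix any $\mu<q$ columns can be prescribed, which gives (i).
Statement (ii) is clear.

To prove (iii), put $y=y_1$ and $h(w,w')=\sigma(w)^TJw'$. Then
$h(w',w)=\eps\,\sigma(h(w,w'))$, and $\g_A$ consists of the traceless operators
which are skew with respect to $h$. So $\g_Ay$ lies in the kernel of the map
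$w\mapsto h(w,y)+h(y,w)$. The image of this map is $A^\eps$. It remains to show
that every $w$ in the kernel lies in $\g_Ay$.

For $w,w'\in V_A$ the operator
\[
X_{w,w'}\,=\,w\,h(w',\cdot\,)-\eps\,w'\,h(w,\cdot\,)
\]
is skew, and its trace is $h(w',w)-\sigma(h(w',w))$. Choose $w'$ with
$h(w',y)=1$. For $w$ in the kernel, the element $c=h(w,y)$ satisfies
$\sigma(c)=-\eps c$. It follows that $X_{w+\eps cw'/2,\,w'}$ sends $y$ to $w$.

The trace of this operator lies in $A^-$, and we correct it as follows. Since
$q-1>q/2$, the form $h$ is nonzero modulo $\m$ on $y^\perp$. So there are
$w_1,w_2\in y^\perp$ for which $h(w_2,w_1)$ is a unit. The operators
$X_{c'w_1,w_2}$, $c'\in A$, annihilate $y$, and their traces fill $A^-$.
\end{proof}

\section{Hypergeometric $E$-functions}
\label{sec hyp}

\subsection{Siegel's class}

A {\it hypergeometric $E$-function} is a series
\begin{equation}
\label{Sf}
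f\,=\,\sum_{k=0}^\infty\frac{(c_1)_k\dots(c_l)_k}{(d_1)_k\dots(d_n)_k}\;z^k,
\qquad z=\lambda\,t^{\,n-l},
\end{equation}
where $0\le l<n$, the numbers $c_i,d_j$ are rational, $d_j\notin\Z_{\le0}$, and
$\lambda\ne0$ is algebraic. No irreducibility is assumed. The series satisfies
the equation
\begin{equation}
\label{Seq}
\theta\prod_{j=1}^n(\theta+d_j-1)\,f\,=\,
z\,(\theta+1)\prod_{i=1}^l(\theta+c_i)\,f.
\end{equation}
Let $\mathcal H$ be the field generated over $\C(t)$ by all such series and their
derivatives in $t$. Let $\mathbb H$ be the field generated over $\overline\Q$ by
the values of these series and derivatives at all algebraic points.

\subsection{Unipotent radicals}

We use the differential field $\Bbbk=\C(t^{1/d},\log t)$, where $d$ is a
sufficiently divisible integer.

\begin{lem}
\label{lem uni}
Let $G$ be the Galois group over $\Bbbk$ of a finite collection of equations
\eqref{Seq}. Let $\g$ be its Lie algebra and $\uu$ the Lie algebra of its
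unipotent radical. Then $[\g,[\uu,\uu]]=0$.
\end{lem}

\begin{proof}
Let $N$ be the module of one equation \eqref{Seq} over $\C(z)$. Its singular
points are $0$ and $\infty$. The point $0$ is regular, with rational exponents.
At $\infty$ the only nonzero slope is $1/(n-l)$, with multiplicity $n-l$, so the
irregularity is $1$.

Irregularity is additive and takes nonnegative integer values. Hence there are
submodules $N_1\subset N_2\subset N$ such that $N_2/N_1$ is irreducible, while
$N_1$ and $N/N_2$ are regular at infinity. The last two modules are regular
singular on $\C^\times$ with quasi-unipotent monodromy, so they become trivial
over $\Bbbk$. The module $N_2/N_1$ stays semisimple over $\Bbbk$, because $\Bbbk$
is a Picard--Vessiot extension of $\C(z)$ and a normal subgroup of a reductive
group is reductive.

Taking direct sums, we obtain a faithful representation $V$ of $G$ with a flag
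$V_1\subset V_2\subset V$. The group acts trivially on $V_1$ and $V/V_2$, and
semisimply on $V_2/V_1$. So $\uu$ acts by zero on all three quotients, and
$[\uu,\uu]\subset\on{Hom}(V/V_2,V_1)$. The elements of this space commute with
$\g$.
\end{proof}

\section{Algebraic independence}
\label{sec ind}

\subsection{Main theorems}

Recall the solutions $y_1,\dots,y_\mu$ defined in \eqref{yi}.

\begin{thm}
\label{thm main}
Let the parameters be classical, let $\xi\ne0$ be algebraic, and let $A=A_m$.
The components of $(\theta^j\Phi_0)(\xi)$, $0\le j<q$, generate a field of
transcendence degree
\[
\delta_m\,=\,\dim\,\g_A\cdot(y_1,\dots,y_\mu)
\]
over $\Q$, where $\g_A$ is given by Theorem \ref{thm Lie}. In particular:
\begin{enumerate}
\item[(i)] In the linear type with $\mu<q$, the numbers
\[
(\theta^j\der^IF)(\xi),\qquad 0\le j<q,
\]
where $I$ runs over all multi-indices up to equivalence, are algebraically
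independent.
\item[(ii)] If $\mu=q$, then $\delta_m=\dim\g_A$.
\item[(iii)] If $\mu=1$, then $\delta_m=q\dim A-\dim A^-$ in the symplectic type,
and $\delta_m=q\dim A-\dim A^+$ in the orthogonal type.
\end{enumerate}
\end{thm}

The loss of transcendence degree in (ii) and (iii) comes from expanding in the
parameters the formula for the Wronskian and the pairing of Lemma \ref{lem dual}.

\begin{thm}
\label{thm Sieg}
Let the parameters be of linear type, let $a_1,\dots,a_p,b_1,\dots,b_q$ be
distinct, and let $\xi\ne0$ be algebraic. Then the $E$-functions
\[
(\theta^j\der^IF)(\xi t^r),\qquad 0\le j<q,\quad|I|\ge2,
\]
are algebraically independent over $\mathcal H$. Their values at $t=1$ are
algebraically independent over $\mathbb H$.
\end{thm}

By Theorem \ref{thm Katz}, the type is linear whenever the equation is not Kummer
induced and either $r$ is odd or $q=2$. For $p=0$, $q=2$ we obtain the following
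statement.

\begin{cor}
Let $\nu\in\Q$, $2\nu\notin\Z$, and $S_i(k)=\sum_{l=1}^k(\nu+l)^{-i}$. The
$E$-function
\[
\sum_{k=0}^\infty\frac{S_1(k)^2+S_2(k)}{k!\,(\nu+1)_k}\;t^{2k}
\]
is transcendental over $\mathcal H$. Its values at nonzero algebraic points are
transcendental over $\mathbb H$.
\qed
\end{cor}

The formulas of \cite{Br,GS} for the first derivative show that the restriction
$|I|\ge2$ in Theorem \ref{thm Sieg} cannot be dropped.

\subsection{Functions and values}

\begin{thm}[Siegel--Shidlovskii, see {\cite[Chapter 4]{Sh}}]
\label{thm SS}
Let $E$-functions $f_1,\dots,f_N$ satisfy a first order linear system with
coefficients in $\overline\Q(t)$ which have no pole at $t=1$. Then
\[
\on{trdeg}_{\,\overline\Q}\,\overline\Q\bigl(f_1(1),\dots,f_N(1)\bigr)\,=\,
\on{trdeg}_{\,\overline\Q(t)}\overline\Q(t,f_1,\dots,f_N).
\]
\end{thm}

On the right one may replace $\overline\Q(t)$ by $\Bbbk$. Indeed, the functions
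have algebraic Taylor coefficients, $t^{1/d}$ is algebraic over $\C(t)$, and
$\log t$ is transcendental over $\C((t))$.

We also use a standard consequence of the Galois correspondence. In a
Picard--Vessiot extension, the differential subfield generated by a tuple of
solutions has transcendence degree equal to the dimension of the orbit of that
tuple.

\subsection{Proof of Theorem \ref{thm main}}
\label{sec pf}

Put $z=\xi t^r$. The field $\Bbbk$ is a Picard--Vessiot extension of $\C(z)$, and
the identity component of its group is the additive group. By Theorem
\ref{thm Lie}, the identity component of $G_A$ is perfect or is the product of a
perfect group and a torus. It has no nontrivial additive character. Hence the
Galois group of $M_A$ over $\Bbbk$ still has the Lie algebra $\g_A$.

The components of $z^{\pm x}$ lie in $\Bbbk$. So the components of
$\theta^j\Phi_0$, $0\le j<q$, generate over $\Bbbk$ the same differential field
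as $y_1,\dots,y_\mu$. Its transcendence degree is $\delta_m$. Lemma \ref{lem E}
and Theorem \ref{thm SS} transfer this number to the values at $t=1$.

Statements (ii) and (iii) now follow from Lemma \ref{lem orb}. In case (i) that
lemma gives $\delta_m=q\dim H_0$, which is the number of components. So the
components are algebraically independent. By Section \ref{sec der} they include
the numbers listed in (i) with $|I|\le m$, and $m$ is arbitrary.
\qed

\subsection{Proof of Theorem \ref{thm Sieg}}

Here $S$ is trivial and $\mu=1$. The ideal $\m^2$ of $A=A_m$ is spanned by the
monomials of degrees $2,\dots,m$.

Fix finitely many series \eqref{Sf}. Let $K_1$ be the Picard--Vessiot extension
of $\Bbbk$ for their equations, and $K_2$ the one for $M_A$ with $z=\xi t^r$. We
take both inside the field of meromorphic germs at $t=1$. The group
\[
\Gamma\,=\,\on{Gal}(K_1K_2/K_1)\,=\,\on{Gal}(K_2/K_1\cap K_2)
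\]
is normal in $\on{Gal}(K_2/\Bbbk)$, and the quotient is also a quotient of
$\on{Gal}(K_1/\Bbbk)$.

A surjection of complex algebraic groups maps the unipotent radical onto the
unipotent radical. By Lemma \ref{lem uni} and Theorem \ref{thm Lie}, the Lie
algebra of $\Gamma$ therefore contains
\[
\bigl[\g_A,[\fsl_q(\m),\fsl_q(\m)]\bigr]\,=\,\fsl_q(\m^2).
\]
Let $\Gamma'\subset\Gamma$ be the connected subgroup with this Lie algebra, and
$K\subset K_1K_2$ its fixed field.

The group $\Gamma'$ acts trivially on $V_A/\m^2V_A$. Hence $K$ contains $K_1$ and
the functions $\theta^j\der^IF$ with $|I|\le1$. The orbit of $y_1$ under
$\Gamma'$ has dimension $q\dim\m^2$. This is the number of the functions
$\theta^j\der^IF$ with $0\le j<q$ and $2\le|I|\le m$. So these functions are
algebraically independent over $K$, which proves the first statement.

For the second, apply Theorem \ref{thm SS} to two collections. The smaller one
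consists of the chosen series \eqref{Sf}, their derivatives up to the order of
their equations, and the functions $\theta^j\der^IF$ with $|I|\le1$. The larger
one contains in addition the functions with $2\le|I|\le m$. Each collection
satisfies a system whose only finite singular point is $0$. The transcendence
degrees of the two collections differ by $q\dim\m^2$, and hence so do the
transcendence degrees of their values. Thus the added values are algebraically
independent over the others. Since $\lambda$ in \eqref{Sf} is arbitrary, the
values at $t=1$ of all series \eqref{Sf} and their derivatives generate
$\mathbb H$.
\qed

\section{Periods for a projective space}
\label{sec per}

\subsection{Logarithmic moments}

Let $Y=\{y\in\mathbb R_{>0}^n\mid y_1\dots y_n=1\}$, with the measure
$\omega=\prod_{j<n}dy_j/y_j$ and the function $W=y_1+\dots+y_n$. Let
$\mathcal B_m$ be a basis over $\Q$ of the symmetric polynomials of degree at
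most $m$ in $\log y_1,\dots,\log y_n$, regarded as functions on $Y$. Its
cardinality $d_m$ is the number of partitions of size at most $m$ with parts in
$\{2,\dots,n\}$. Thus
\[
d_m\,\sim\,\frac{m^{n-1}}{n!\,(n-1)!}\qquad\text{as \ }m\to\infty.
\]

\begin{thm}
\label{thm per}
Let $n=2$, or let $n\ge3$ be odd. Let $t>0$ be algebraic. Among the $nd_m$
numbers
\begin{equation}
\label{mom}
\int_Y e^{-tW}\,W^j f\,\omega\,,\qquad 0\le j<n,\quad f\in\mathcal B_m,
\end{equation}
at least $nd_m-(m+n)/2-1$ are algebraically independent.
\end{thm}

For odd $n$ the proportion of independent numbers tends to one as $m\to\infty$.
For $n=2$, infinitely many of the integrals
$\int_0^\infty s^{2k}(\cosh s)^je^{-2t\cosh s}ds$, $j=0,1$, are algebraically
independent. The theorem does not show that any individual number \eqref{mom} is
transcendental.

\subsection{Gamma class}

Take $p=0$, $q=n$, $b_1=\dots=b_n=1$, and $A=A_m$. Then $\dim A=d_m$,
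$Q(x)=\prod_j(x-v_j)$, and $H=H_0$. The type is linear by Theorem \ref{thm Katz}.
Put $\xi=(-t)^n$ and
\[
\Psi(t)\,=\,\int_Ye^{-tW}\,y_1^{v_1}\dots y_n^{v_n}\,\omega .
\]
We regard $\Psi(t)$ as an element of $A$ by expanding it in $v$.

The Mellin transform of $\Psi$ in the variable $t^n$ is a product of gamma
functions. Inverting it, we get
\[
\Psi(t)\,=\,\frac1{2\pii}\int_{\on{Re}s=-1}t^{ns}\prod_{j=1}^n\Gamma(v_j-s)\,ds .
\]
Move the contour to the right. For $k\ge0$ we have
\[
\prod_{j=1}^n\Gamma(v_j-x-k)\,=\,
\frac{(-1)^{n(k+1)}\,\widehat\Gamma}{Q(x)\,Q(x+1)\dots Q(x+k)}\,,
\qquad\widehat\Gamma=\prod_{j=1}^n\Gamma(1+v_j-x).
\]
Summing the residues and differentiating, we obtain
\begin{equation}
\label{gam}
\Bigl(\frac tn\frac d{dt}\Bigr)^j\Psi\,=\,
\ell\bigl(((\theta+x)^j\Phi)(\xi)\bigr),\qquad
\ell(h)=(-1)^{n+1}\,\tau\bigl(\widehat\Gamma\,t^{nx}h\bigr).
\end{equation}
Here $\tau:H\to A$ is the sum of the residues of $h(x)/Q(x)$, that is, the
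coefficient of $x^{n-1}$. Formula \eqref{gam} is a form of the equivariant gamma
theorem of \cite[Section 4]{TV}.

The functional $\ell$ is nonzero modulo $\m$. Let $\gamma$ be Euler's constant.
Then
\[
\widehat\Gamma\,t^{nx}\,=\,\exp\Bigl(n(\gamma+\log t)\,x+
\sum_{k\ge2}\frac{\zeta(k)}k\sum_{j=1}^n(x-v_j)^k\Bigr),
\]
and $H$ vanishes in degrees above $m+n-1$. So $\ell$ is defined over the field
$\mathbb F$ generated by $\gamma+\log t$, $\pi^2$, and the numbers $\zeta(k)$
with odd $k$ between $3$ and $m+n-1$. We have
\begin{equation}
\label{trF}
\on{trdeg}_\Q\mathbb F\,\le\,(m+n)/2+1.
\end{equation}

\subsection{Proof of Theorem \ref{thm per}}

We compare transcendence degrees, as is done for Euler's constant in
\cite{Ma,Ri}.

Let $U$ be the $n\times n$ matrix over $A$ whose rows are the coordinates of
$((\theta+x)^j\Phi)(\xi)$, $0\le j<n$, in the basis $1,x,\dots,x^{n-1}$.
Multiplication by $x$ in $H$ has trace zero, so $\det U$ is the Wronskian of
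$y_1,\dots,y_n$ from \eqref{yi}. This Wronskian is constant, and letting $z\to0$
shows that it equals $1$. So $U\in SL_n(A)$. By Theorem \ref{thm main}(ii), the
components of $U$ generate a field of transcendence degree $(n^2-1)d_m$.

Regard $\ell$ as a column vector, and let $\mathbb L$ be the field generated over
$\overline\Q$ by the components of $U\ell$. By \eqref{gam} and the symmetry of
the integrals, $\mathbb L$ is also generated by the numbers \eqref{mom}.

The matrix $U$ lies in the variety $\{U'\in SL_n(A)\mid U'\ell=U\ell\}$. This
variety is defined over $\mathbb F\mathbb L$. It is a coset of the stabilizer of
$\ell$, so it has dimension $(n^2-1-n)d_m$. Therefore
\[
(n^2-1)d_m\,\le\,\on{trdeg}_\Q\mathbb F+\on{trdeg}_\Q\mathbb L+(n^2-1-n)d_m .
\]
Together with \eqref{trF}, this proves the theorem.
\qed

\end{document}
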